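\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FC}{{\mathcal F}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

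\title[Proportionality for singular quotients]{Hirzebruch proportionality\\ for singular locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hirzebruch's proportionality theorem computes the $\chi_y$-genus of a compact quotient of a bounded symmetric domain by a torsion-free lattice. If the lattice has torsion, the quotient is in general singular, and the elements of finite order add correction terms, given by Atiyah-Singer classes. We prove that the sum of all these corrections is negligible for classical arithmetic lattices of large rank. The relative error is at most $N^{-cdN}$, where $N$ is the size of the matrices and $d$ is the degree of the field of definition. The bound is uniform in the lattice and in the automorphic coefficients. As applications, we show that the quotients carry super-exponentially many holomorphic forms, and we obtain a limit multiplicity formula for discrete series in which the rank of the group tends to infinity.
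\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Locally symmetric varieties are among the few spaces whose characteristic numbers are known in closed form. Let $D=G/K$ be a bounded symmetric domain of dimension $n$, with $G$ the identity component of its automorphism group, and let $\check D$ be its compact dual. For a cocompact lattice $\Gamma\subset G$ we put
$$X=\Gamma\backslash D,\qquad v(X)=\vol(X)/\vol(\check D),$$
both volumes being defined by the Killing form. A representation of $K$ determines a homogeneous holomorphic vector bundle $\check\EE$ on $\check D$. Its restriction $\EE$ to $D$ is called an {\em automorphic bundle}, and the $\Gamma$-invariant sections of $\EE$ form a coherent sheaf $\EE_X$ on $X$. If $\Gamma$ is torsion-free, Hirzebruch's proportionality theorem \cite{H} states that
\begin{equation}\label{HP}
\chi(X,\EE_X)=(-1)^n\,v(X)\,\chi(\check D,\check\EE),\qquad \chi_y(X)=(-1)^n\,v(X)\,\chi_y(\check D).
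\end{equation}
Here $\chi_y=\sum_p\chi^p y^p$ and $\chi^p=\sum_q(-1)^qh^{p,q}$.

The most natural lattices, such as the full unit group of a quadratic or Hermitian form, usually have torsion. Then $X=M/\Pi$ is the quotient of a projective manifold $M$ by a finite group $\Pi$. Its $\chi_y$-genus is the degree of the homology Hirzebruch class ${T_y}_*(X)$ of Brasselet, Sch\"urmann and Yokura \cite{BSY}. Cappell, Maxim, Sch\"urmann and Shaneson \cite[Thm.~1.1]{CMSS} expressed the Hirzebruch class of any global quotient in terms of Atiyah-Singer classes:
\begin{equation}\label{av}
{T_y}_*(M/\Pi)=\frac1{|\Pi|}\sum_{g\in\Pi}\pi^g_*\,{T_y}_*(M;g),\qquad \pi^g:M^g\to M/\Pi .
\end{equation}
The term $g=1$ gives (\ref{HP}). To use (\ref{av}) one must also control the other terms, and this becomes harder as the dimension grows. The isotropy groups can have factorial order, a single fixed point can make an exponentially large contribution, and there is no list of the components of the fixed sets.\\

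The aim of this paper is to show that in large rank these terms are negligible, all together and for all lattices at once. We work with the following class of varieties.

\begin{defn}\label{class}\rm
We call $X$ {\em classical, of size $N$ and degree $d$}, if $\Gamma$ is an irreducible cocompact arithmetic lattice coming from an absolutely simple group of type $A$, $B$, $C$ or $D$ over a number field of degree $d$, whose standard representation has dimension $N$. In type $A$ we require the group to be defined by a Hermitian form over a CM field.
\end{defn}

There is no condition on the signatures, the discriminants or the level, and $\Gamma$ need not be a congruence subgroup. By Margulis' arithmeticity theorem, every irreducible cocompact lattice qualifies if the simple factors of $G$ are locally isomorphic to $Sp(N,\R)$, $SO(2,N-2)$ or $SO^*(N)$ with $N>8$. In the statements below $c=10^{-5}$, and $N_0$ is an absolute constant.

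\begin{theorem}\label{main}
Let $X$ be classical, of size $N\geq N_0$ and degree $d$. Then for $0\le p\le n$,
\begin{equation}\label{maineq}
\chi^p(X)=(-1)^{n-p}\,b_{2p}(\check D)\,v(X)\,(1+\theta_p),\qquad |\theta_p|\le N^{-cdN}.
\end{equation}
\end{theorem}

For $y=-1$, it follows that the topological Euler characteristic $e(X)$ agrees with the orbifold Euler characteristic $(-1)^nv(X)e(\check D)$ up to the same relative error. For $y=1$, we get the signature formula
$$|\sigma(X)-v(X)\sigma(\check D)|\le 2^{dN}N^{-cdN}v(X),$$
because $e(\check D)\le 2^{dN}$. The value $y=0$ gives the arithmetic genus, and with it a birational consequence.

\begin{cor}\label{forms}
In the situation of Theorem \ref{main}, any resolution $\widetilde X$ of $X$ satisfies
$$\sum_{q\equiv n \bmod 2}h^0(\widetilde X,\Omega^q)\ \geq\ (1-N^{-cdN})\,v(X)\ \geq\ \tfrac12N^{cdN^2}.$$
\end{cor}

Theorem \ref{main} is a special case of a result with coefficients, in which the error does not depend on the bundle.

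\begin{theorem}\label{bundles}
Let $X$ be classical, of size $N\geq N_0$ and degree $d$. Let $\EE$ be the automorphic bundle of an irreducible representation of $K$, with $\chi(\check D,\check\EE)\neq0$. Then
$$\chi(X,\EE_X)=(-1)^n\,v(X)\,\chi(\check D,\check\EE)\,(1+\theta),\qquad|\theta|\le N^{-cdN}.$$
\end{theorem}

For instance, by Kodaira vanishing, the space of $\Gamma$-invariant holomorphic $\ell$-canonical forms on $D$ has dimension $(1+\theta)\,v(X)\,h^0(\check D,\omega_{\check D}^{1-\ell})$ for every $\ell\geq2$. For local systems we obtain:

\begin{cor}\label{mult}
In the situation of Theorem \ref{main}, let $U$ be an irreducible finite-dimensional complex representation of $G$. Then
$$\sum_i(-1)^i\dim H^i(\Gamma,U)=(-1)^n\,e(\check D)\,v(X)\dim U\cdot(1+\theta),\qquad|\theta|\le N^{-cdN}.$$
If the highest weight of $U$ is regular, each discrete series representation $\pi$ with the infinitesimal character of $U^*$ occurs in $L^2(\Gamma\backslash G)$ with multiplicity $(1+\theta_\pi)\,v(X)\dim U$, where $|\theta_\pi|\le N^{-cdN}$.
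\end{cor}

These results come from an estimate for the thin part of $X$. For $g\in G$, let $\|g\|$ be the operator norm of $\Ad g$ for the inner product defined by the Cartan involution. For $x=gK\in D$, put $\|\gamma\|_x=\|g^{-1}\gamma g\|$. The {\em rank} $k(\gamma)$ of $\gamma\in\Gamma$ is $N$ minus the largest multiplicity of an eigenvalue of an $N\times N$ matrix representing $\gamma$.

\begin{theorem}\label{sparse}
Let $X$ be classical, of size $N\geq N_0$ and degree $d$. Then for every $k\geq1$,
$$\frac1{\vol(X)}\int_X\#\left\{\gamma\in\Gamma:\ k(\gamma)=k,\ \|\gamma\|_x\le N^{1/16}\right\}dx\ \le\ N^{-2cdkN}.$$
\end{theorem}

Exact formulae for the contributions of elements of finite order go back to Langlands \cite{L} and Hotta-Parthasarathy \cite{HP}. For a {\em fixed} group $G$, the passage from volume to multiplicities and Betti numbers is the subject of the limit multiplicity theorems of DeGeorge-Wallach \cite{DW} and Ab\'ert et al.\ \cite{7}. The closest results to Theorem \ref{sparse} are those of Fr\c aczyk \cite{F} and Fr\c aczyk-Hurtado-Raimbault \cite{FHR}, who bound the thin part of an arithmetic orbifold when $G$ is fixed and $d\to\infty$.

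When the {\em rank} grows, the volumes of branch divisors have been estimated by explicit volume formulae for orthogonal and unitary groups over $\Q$, mainly in order to study the Kodaira dimension. See Gritsenko-Hulek-Sankaran \cite{GHS}, Ma \cite{Ma}, Maeda \cite{Mae}, Maeda-Ohara \cite{MO} and Horinaga-Maeda-Yamauchi \cite{HMY}. A genus, however, involves the fixed sets of every codimension. The nearest statement of that kind known to us is Bannai's theorem \cite{Bn} that, counted by mass, almost all definite unimodular lattices of large rank have no automorphism other than $\pm1$. Super-exponential lower bounds for volumes are known from Prasad's formula \cite{P,BP}. We give a short independent proof of the one used in Corollary \ref{forms}.\\

The proof of Theorem \ref{sparse} uses no volume formula and evaluates no orbital integral. We allow denominators at the prime $7$ and compare two estimates. First, at {\em every} point the number of short elements of rank $k$ with small denominators is at most $N^{O(dkN^{3/4})}$ (Section \ref{count}). Second, allowing these denominators multiplies the {\em average} number of such elements by at least $N^{c'dkN}$, for a constant $c'>0$ (Section \ref{expand}). So the original average is very small.

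The scheme of playing a pointwise bound against the growth of orbital integrals is taken from \cite{F,FHR}, where it is used at the real places. Our pointwise bound adapts the polynomial method for sets with few distances \cite{DGS}, which was applied to short vectors of integral lattices by Regev and Stephens-Davidowitz \cite{RS}. In Section \ref{quot} we bound the Atiyah-Singer terms by means of the character identity of Gross, Kostant, Ramond and Sternberg \cite{GKRS}.

\begin{remark}\rm
We do not treat non-compact quotients, non-arithmetic ball quotients, or lattices of type $A$ defined by non-commutative division algebras. With constant coefficients we determine the numbers $\chi^p(X)$, but not the individual Hodge numbers. The constant $N_0$ is effective but very large.
\end{remark}

\begin{example}[Ball quotients]\rm
Let $\Gamma\subset PU(n,1)$ be the projective unit group over $\Z[e^{2\pi i/5}]$ of the form
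$$|z_1|^2+\dots+|z_n|^2-\tfrac{1+\sqrt5}2\,|z_0|^2 .$$
Here $N=n+1$, $d=2$ and $\check D=\mathbb P^n$. The stabilizer of the origin contains a reflection group of order $10^nn!$. One of its elements acts on the tangent space as the scalar $e^{2\pi i/10}$, and its local term in the signature formula has absolute value $\cot^n(\pi/10)>3^n$. Nevertheless, for large $n$ each $(-1)^{n-p}\chi^p(X)$ equals $v(X)$ up to a relative error $(n+1)^{-2c(n+1)}$. The same holds for every lattice commensurable with $\Gamma$.
\end{example}

\section{Preliminaries}

From now on $X$ is classical, of size $N\geq100$ and degree $d$.

\subsection{Atiyah-Singer classes and global quotients}\label{AS}

Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index, and put $M=\Gamma'\backslash D$ and $\Pi=\Gamma/\Gamma'$. The cohomology of $\EE_X$ is the $\Pi$-invariant part of $H^*(M,\EE)$. Hence
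\begin{equation}\label{av2}
\chi(X,\EE_X)=\frac1{|\Pi|}\sum_{g\in\Pi}\chi(M,\EE;g),
\end{equation}
where $\chi(M,\EE;g)$ is the alternating trace of $g$ on $H^*(M,\EE)$. For $\EE=\Omega^p$ the left-hand side is $\chi^p(X)$, and (\ref{av2}) is the coefficient of $y^p$ in the degree of (\ref{av}).

By the holomorphic Lefschetz theorem \cite{AS}, $\chi(M,\EE;g)$ is the sum, over the components $Z$ of $M^g$, of the integrals
\begin{equation}\label{local}
\int_Z\frac{ch(\EE|_Z)(g)\cdot td(Z)}{ch(\lambda_{-1}\mathcal N_Z^*)(g)},
\end{equation}
with $\mathcal N_Z$ the normal bundle. If $g$ fixes the image of $x\in D$, then exactly one lift of $g$ to $\Gamma$ fixes $x$. So the pairs $(g,Z)$ correspond to the $\Gamma'$-conjugacy classes $[\gamma]$ of elements of finite order in $\Gamma$. The component attached to $\gamma$ is $Z_\gamma=\Gamma'_\gamma\backslash D^\gamma$, where $\Gamma'_\gamma$ is the centralizer of $\gamma$ in $\Gamma'$. Denote its contribution (\ref{local}) by $I(\gamma,\EE)$. Applying (\ref{HP}) to $M$, we get
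\begin{equation}\label{defect}
\chi(X,\EE_X)-(-1)^nv(X)\chi(\check D,\check\EE)=\frac1{|\Pi|}\sum_{[\gamma]\neq1}I(\gamma,\EE).
\end{equation}

\subsection{Background on classical arithmetic groups}\label{arith}

We refer to \cite{PR} for the following facts. There are a totally real field $F$ of degree $d$ and an absolutely simple adjoint $F$-group $\GG$ such that $G$ is the product of the identity components of the non-compact groups among the $\GG(F_\sigma)$, for $\sigma$ real. As $\GG$ is adjoint, $\Gamma\subset\GG(F)$; see \cite[Prop.~1.2]{BP}. We write $\g$ for the Lie algebra of $\GG$, and often regard it as a vector space over $\Q$.

The group $\GG$ is the identity component of the automorphism group of a simple algebra with involution $(A,*)$, of degree $N$ over its center $E$. In types $B$, $C$, $D$ we have $E=F$, and $A$ is a matrix algebra over $F$ or over a quaternion algebra. In type $A$, the field $E$ is a CM quadratic extension of $F$, and $A=M_N(E)$ by Definition \ref{class}. In each case $*$ is adjoint to a Hermitian or skew-Hermitian form; these terms include symmetric and alternating forms.

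We need two facts about such forms; see \cite[Ch.~6 and 10]{Sc}. Over a $p$-adic field, an anisotropic form has at most four variables, and at most three over a quaternion division algebra. Over $F$, a form in at least three variables is isotropic as soon as it is isotropic at every place.

\begin{lemma}\label{cpt}
There is a real place $\sigma_0$ of $F$ for which $\GG(F_{\sigma_0})$ is compact. In particular, every element of $\GG(F)$ is semisimple.
\end{lemma}

\begin{proof}
The form is anisotropic over $F$, because $\Gamma$ is cocompact. It is isotropic at all finite places, and at all real places where $\GG$ is non-compact of Hermitian type. So there is a further real place, and $\GG$ is compact there.
\end{proof}

By the Skolem-Noether theorem, each $\gamma\in\GG(F)$ is conjugation by an element $a\in A^\times$ with $aa^*\in F^\times$. We call $a$ a {\em lift} of $\gamma$; it is unique up to $E^\times$. Its {\em eigenvalues} are the $N$ roots of its reduced characteristic polynomial, and we write $\Trd a$ and $\Nrd a$ for their sum and product. Regarding $a$ as an $N\times N$ matrix over $\overline E$, we have
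$$k(\gamma)=\min_\lambda\ \rk(a-\lambda).$$
Thus $1\le k(\gamma)\le N-1$ for $\gamma\neq1$. We use the same definition of rank for semisimple elements of $\GG$ over any extension of $F$.

\subsection{Denominators at the prime $7$}\label{seven}

The group $\Gamma$ preserves an $\OO_F$-lattice in $\g$. For each finite place $u$ of $F$, let $C_u\subset\GG(F_u)$ be the stabilizer of its completion. Then $\prod_uC_u$ is a compact open subgroup of the finite adelic points of $\GG$.

Let $G_7^+$ be the image in $\prod_{u|7}\GG(F_u)$ of the points of the simply connected cover of $\GG$. It is open, normal and of finite index. Put
$$C_7=\prod_{u|7}C_u,\qquad G_7=G_7^+C_7 .$$
Let $\Lambda$ be the group of those $\gamma\in\GG(F)$ which lie in $G$ at the non-compact real places, in $G_7$ above $7$, and in $C_u$ at all other finite places. It is discrete in $G\times G_7$, and $\Gamma_0=\Lambda\cap(G\times C_7)$ contains $\Gamma$ with finite index. Strong approximation for the simply connected cover \cite[Thm.~7.12]{PR} gives $G_7=\Lambda C_7$. Therefore
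\begin{equation}\label{SA}
\Lambda\backslash(G\times G_7)=\Gamma_0\backslash(G\times C_7).
\end{equation}

Given a $\Z_7$-lattice $\LL\subset\g\otimes_\Q\Q_7$ and $g\in G_7$, let $\|g\|_7$ be the least power $7^j$, $j\geq0$, such that $7^j\Ad(g^{\pm1})\LL\subset\LL$. Both $\|\cdot\|$ and $\|\cdot\|_7$ are submultiplicative and invariant under inversion. We put
$$B_7(R')=\{g\in G_7:\ \|g\|_7\le R'\},$$
a compact open set. The lattice $\LL$ is arbitrary in the next section, and will be chosen in Lemma \ref{lattice}.

\section{Counting short elements}\label{count}

The {\em house} of an algebraic number is the largest absolute value of its conjugates. We use the following interpolation statement, proved in the Appendix.

\begin{lemma}\label{interp}
Let $E$ be a number field of degree $d'$, and let $\rho\geq1$. There are at most $(2\rho+1)^{d'}$ elements of $\OO_E$ of house at most $\rho$. Moreover, there is a complex-valued polynomial $f$ on the real vector space $E\otimes_\Q\R$, of degree at most $\lceil40d'\rho\rceil$, which equals $1$ at $0$ and vanishes at all the other such elements.
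\end{lemma}

\begin{prop}\label{pointwise}
Let $k\geq1$ and $R\geq1$, and let $R'\geq1$ be a power of $7$. For any $(x,x')\in G\times G_7$, the set
$$S=\left\{\gamma\in\Lambda:\ k(\gamma)\le k,\ \ \|x^{-1}\gamma x\|\le R,\ \ \|x'^{-1}\gamma x'\|_7\le R'\right\}$$
has at most $N^{1500\,dk\,(RR')^4}$ elements.
\end{prop}

\begin{proof}
Put $H=R^4$ and $J=R'^4$.

{\em Step 1: ratios of eigenvalues.} Let $\gamma,\gamma'\in S$ and $\beta=\gamma^{-1}\gamma'$. Consider $\Ad\beta$ on the $\Q$-vector space $\g$. Its eigenvalues have absolute value at most $R^2$ over $\R$, at most $R'^2$ over $\Q_7$, and at most $1$ over $\Q_\ell$ for $\ell\neq7$.

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of a lift $b$ of $\beta$. The difference of two weights of the standard representation is a sum of at most two roots. So each $\lambda_i/\lambda_j$ is a product of at most two eigenvalues of $\Ad\beta$. It follows that:
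\begin{itemize}
\item[(a)] $J\lambda_i/\lambda_j$ is an algebraic integer;
\item[(b)] $\lambda_i/\lambda_j$ has house at most $H$;
\item[(c)] $|\lambda_i/\lambda_j|=1$ in every complex embedding which extends $\sigma_0$.
\end{itemize}
Suppose that $b$ has the eigenvalue $1$, or that $\Nrd b=1$. Then (a)--(c) hold with $\lambda_i$ in place of $\lambda_i/\lambda_j$. In the second case this follows from $\lambda_i^N=\prod_j\lambda_i/\lambda_j$.

{\em Step 2: choice of lifts.} We claim that $S$ can be divided into at most $N^{26dkJH}$ classes, and a lift chosen for each of its elements, with the following property. If $a,a'$ are the lifts of two elements of one class, then
\begin{equation}\label{tau}
\tau(a,a')=J\cdot\big(N-\Trd(a^{-1}a')\big)
\end{equation}
lies in $\OO_E$, has house at most $\rho=8kJH$, and vanishes only if $a=a'$.

It suffices to arrange that $b=a^{-1}a'$ has the eigenvalue $1$ or has reduced norm $1$, and that at most $4k$ of its eigenvalues differ from $1$. Indeed, $\tau=J\sum_i(1-\lambda_i)$, so the first two assertions follow from (a) and (b). If $\tau=0$, then (c) forces $\lambda_i=1$ for all $i$, and $b=1$ because $b$ is semisimple.

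Assume first that $k<N/4$. A lift of $\gamma\in S$ has a unique eigenvalue of multiplicity greater than $N/2$. This eigenvalue lies in $E$, so we can normalize it to be $1$. Then $\rk(a^{-1}a'-1)\le2k<N$, and a single class is enough.

Assume now that $k\geq N/4$, so the condition on the number of eigenvalues is automatic. Call two elements of $S$ orthogonal if their lifts satisfy $\Trd(a^{-1}a')=0$. This relation is symmetric, since $a^{-1}$ is a scalar multiple of $a^*$. Choose a maximal set $S_0\subset S$ of pairwise orthogonal elements, and fix reference lifts for them. These lifts are linearly independent over $E$, so $|S_0|\le N^2$.

By maximality, we can assign to each $\gamma\in S$ a reference lift $a_0$ and a lift $a$ of $\gamma$ with $\Trd(a_0^{-1}a)=1$. In terms of the eigenvalues of $a_0^{-1}a$,
$$\frac{J^N}{\Nrd(a_0^{-1}a)}=\prod_{i=1}^N\ \sum_{j=1}^NJ\,\frac{\lambda_j}{\lambda_i}.$$
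By Step 1, this is an element of $\OO_E$ of house at most $(NJH)^N$. Divide $S$ into classes according to $a_0$ and the value of this element. Within a class we have $\Nrd(a^{-1}a')=1$. By Lemma \ref{interp} and $N\le4k$, the number of classes is at most
$$N^2(3NJH)^{2dN}\le N^2\,(N^{3JH})^{8dk}\le N^{26dkJH}.$$
This proves the claim.

{\em Step 3: the size of a class.} Let $d'=[E:\Q]\le2d$ and $\delta=\lceil40d'\rho\rceil\le700dkJH$. Let $f$ be the polynomial of Lemma \ref{interp}. For each lift $a$ in a given class, the function $a'\mapsto f(\tau(a,a'))$ is a polynomial of degree at most $\delta$ on $A\otimes_\Q\R$, a real vector space of dimension $d'N^2$. By Step 2, it equals $1$ at $a$ and vanishes at the other lifts in the class. These polynomials are therefore linearly independent. Since $\delta\geq40d'$, the class has at most
$$\binom{d'N^2+\delta}{\delta}\le\Big(e\,\big(1+\tfrac{N^2}{40}\big)\Big)^\delta\le N^{2\delta}\le N^{1400dkJH}$$
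elements. Multiplying by the number of classes gives the result.
\end{proof}

\section{Expansion of conjugation-invariant measures}\label{expand}

\subsection{Construction}

Fix $1\le k\le N-1$. Put $s=\lceil k/50\rceil$, and let $m$ be the largest integer with $(2m+1)s\le N/5$. Then $2ms\geq N/5-3s\geq N/10$, so
\begin{equation}\label{ms}
2ms^2\geq kN/500 .
\end{equation}

Let $u$ be a place of $F$ above $7$. Suppose first that $E\otimes_FF_u$ is a field. Then $A\otimes_FF_u={\rm End}_\Delta(V)$, where $\Delta$ is a division algebra of degree $e_u\le2$ over its center and $V$ carries a Hermitian or skew-Hermitian form. By \S\ref{arith}, the Witt index of $V$ is at least $N/5$. So we can write
$$V=(V_0\oplus V_1\oplus\dots\oplus V_m)\oplus(V_0'\oplus V_1'\oplus\dots\oplus V_m')\oplus V'',$$
where the two brackets are totally isotropic subspaces with dual decompositions, $V''$ is their orthogonal complement, and
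$$\dim_\Delta V_0=s,\qquad\dim_\Delta V_i=2s\quad(1\le i\le m).$$
For $i\geq1$, the group $SL(V_i)$ acts on $V$ by isometries: naturally on $V_i$, contragrediently on $V_i'$, and trivially on the other summands.

If $u$ splits in $E$, then $\GG(F_u)=PGL_N(F_u)$. We take $\Delta=F_u$, $e_u=1$ and $V=F_u^N=V_0\oplus\dots\oplus V_m\oplus V''$, with the same dimensions as before. Here $SL(V_i)$ acts trivially on all summands other than $V_i$.

In both cases, choose bases of the $V_i$ and let $\OO_\Delta$ be the maximal order of $\Delta$. Define
$$L=\prod_{u|7}\prod_{i=1}^mSL_{2s}(\Delta),\qquad L_0=\prod_{u|7}\prod_{i=1}^mSL_{2s}(\OO_\Delta),\qquad\FC=\prod_{u|7}\prod_{i=1}^m{\rm Gr}(s,V_i).$$
The factors of $L$ are simply connected, so $L$ maps to $G_7^+$. The compact group $L_0$ acts transitively on the product of Grassmannians $\FC$. For $z\in\Q_7^\times$, let $\mu(z)\in L$ be the element all of whose components equal ${\rm diag}(z^{-1}1_s,\,z1_s)$.

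Let $g\in G_7$. For $u|7$, lift $g_u$ to an endomorphism $a$ of $V$, and let $a_{i0}:V_0\to V_i$ be the corresponding block of $a$.

\begin{defn}\rm
The element $g$ is {\em generic} if $a_{i0}$ is injective for all $u|7$ and all $1\le i\le m$. In this case $\phi(g)\in\FC$ is the collection of the images of the maps $a_{i0}$.
\end{defn}

Since $L$ acts trivially on $V_0$, the open set of generic elements is invariant under conjugation by $L$, and
\begin{equation}\label{equiv}
\phi(lgl^{-1})=l\cdot\phi(g)\qquad(l\in L).
\end{equation}

\subsection{Properties}

The first lemma makes the argument independent of the level of $\Gamma$ at $7$.

\begin{lemma}\label{lattice}
The decompositions and bases above, and the lattice $\LL$ of \S\ref{seven}, can be chosen so that $L_0$ preserves $\LL$, $C_7\subset B_7(49)$, and $\|\mu(q)\|_7\le q^2$ for every power $q\geq1$ of $7$.
\end{lemma}

\begin{proof}
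We work at one place $u|7$, with uniformizer $\varpi$, and use the Bruhat-Tits building of $\GG$ over $F_u$; see \cite{T,MP}. Every compact subgroup of $\GG(F_u)$ fixes a point, and $\GG(F_u)$ is transitive on alcoves. To each point $x$ is attached, equivariantly, the Moy-Prasad lattice $\g_x=\g_{x,0}$ in $\g\otimes_FF_u$. If $x$ and $y$ lie in the closure of one alcove, then $\varpi\g_x\subset\g_{x,0+}\subset\g_y$.

Let $C_u$ fix $x$, and let the $u$-component of $L_0$ fix $y$. After translating our choices by an element of $\GG(F_u)$, we may assume that $x$ and $y$ lie in one closed alcove. Take $\g_y$ as the $u$-component of $\LL$. For $g\in C_u$ we have $\Ad(g)\g_y\subset7^{-1}\g_x\subset7^{-2}\g_y$. This proves the first two assertions.

The weights of $\mu$ on $\g\otimes\Q_7$ lie in $\{0,\pm1,\pm2\}$. The element $\mu(3)\in L_0$ preserves $\LL$, and the numbers $3^j$, $|j|\le2$, are distinct modulo $7$. Hence $\LL$ is the direct sum of its intersections with the weight spaces, which gives the last assertion.
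\end{proof}

\begin{lemma}\label{generic}
Almost every element of $G_7$ is generic. If $\gamma\in\Lambda$ has rank $k$, then $x^{-1}\gamma x$ is generic for almost every $x\in G_7$.
\end{lemma}

\begin{proof}
Fix $u$ and $i$. Over $\overline{F_u}$, the algebra ${\rm End}_\Delta(V)$ becomes the endomorphism algebra of an $N$-dimensional space $\overline V$, and $V_0$, $V_i$ correspond to subspaces $\overline V_0$, $\overline V_i$ of dimensions $e_us$ and $2e_us$. Put $t=1$ if $s=1$, and $t=e_us$ otherwise. In both cases
$$12(t-1)<k,$$
since $k>50(s-1)\geq25s$ for $s\geq2$.

Consider the Zariski open subset of $\GG$ on which the block $\overline V_0\to\overline V_i$ has rank at least $t$. At its $F_u$-points $a_{i0}$ is injective; for $s=1$ this holds because $\Delta$ is a division algebra. A proper closed subvariety of $\GG$ meets $\GG(F_u)$ in a null set. So it suffices to show that every semisimple element of $\GG(\overline{F_u})$ of rank at least $k$ has a conjugate in this open set. Let $a$ be a lift of such an element.

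In type $A$, choose from an eigenbasis of $a$ a collection of $t$ disjoint pairs, each with two different eigenvalues. This is possible because $2(t-1)<k$. In the plane of the $j$-th pair, choose a vector $x_j$ which is not an eigenvector. Choose a non-zero linear form $y_j$ which kills $x_j$ and all eigenbasis vectors outside that pair. Then $y_j(x_l)=0$ for all $j,l$, and the matrix $(y_j(ax_l))$ is invertible. After a change of basis, the $x_j$ lie in $\overline V_0$ and the $y_j$ are coordinates on $\overline V_i$, as required.

In the other types, $\overline V$ carries a symmetric or alternating form $\langle\,,\rangle$. We construct independent vectors $x_1,y_1,\dots,x_t,y_t$ which span a totally isotropic subspace, and for which the matrix $(\langle y_j,ax_l\rangle)$ is triangular with non-zero diagonal.

Suppose that the first $j-1$ pairs are chosen. The space orthogonal to all $x_l$, $y_l$, $ax_l$ with $l<j$ contains a non-degenerate subspace $W$ of codimension at most $6(j-1)$ in $\overline V$. In particular $\dim W>N/2$. Let $b$ be the restriction of $a$ to $W$, followed by the orthogonal projection to $W$. If $b$ were a scalar $\lambda$, then $\rk(a-\lambda)\le12(j-1)<k$. So $b$ is not a scalar.

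The cone of isotropic vectors of $W$ is irreducible and spans $W$. It is therefore not contained in the union of the eigenspaces of $b$, and we can choose an isotropic $x_j\in W$ which is not an eigenvector of $b$. The linear form $\langle\,\cdot\,,ax_j\rangle$ is then non-zero on $W\cap x_j^\perp$. That space is spanned by isotropic vectors not proportional to $x_j$, so one of them, $y_j$, satisfies $\langle y_j,ax_j\rangle\neq0$. The earlier vectors lie in $W^\perp$, so independence is preserved. This completes the construction.

By Witt's theorem, an isometry carries the $x_j$ into $\overline V_0$ and the $y_j$ into $\overline{V_i'}$. It can be chosen with determinant $1$, because $2t<N/2$. The corresponding conjugate of $a$ has a block of rank at least $t$.
\end{proof}

\begin{prop}\label{expansion}
Let $\nu$ be a Borel measure on $G_7$ which is finite on compact sets and invariant under conjugation. Assume that $\nu$-almost every element is generic. Then for every power $q\geq1$ of $7$,
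$$\nu\big(B_7(49q^4)\big)\ \geq\ q^{dkN/500}\ \nu(C_7).$$
\end{prop}

\begin{proof}
Let $\omega$ be the $L_0$-invariant probability measure on $\FC$. Each ball $B=B_7(R')$ is invariant under conjugation by $L_0$. By (\ref{equiv}), the measure $\phi_*(\nu|_B)$ is $L_0$-invariant, so it equals $\nu(B)\,\omega$.

Let $\mathcal C\subset\FC$ be the compact open set on which every component is the graph of a matrix in $M_s(\OO_\Delta)$, viewed as a map from the first $s$ coordinates to the last $s$. Conjugation by $\mu(q)$ preserves $\nu$. By Lemma \ref{lattice} and (\ref{equiv}), it maps $B_7(49)\cap\phi^{-1}(\mathcal C)$ into $B_7(49q^4)\cap\phi^{-1}(\mu(q)\mathcal C)$. Hence
$$\nu\big(B_7(49)\big)\,\omega(\mathcal C)\le\nu\big(B_7(49q^4)\big)\,\omega(\mu(q)\mathcal C).$$

The set $\mu(q)\mathcal C$ consists of the graphs of matrices in $q^2M_s(\OO_\Delta)$. So $\mathcal C$ is a disjoint union of translates of $\mu(q)\mathcal C$ by unipotent elements of $L_0$. The number of these translates is
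$$\prod_{u|7}\big[M_s(\OO_\Delta):q^2M_s(\OO_\Delta)\big]^m\ \geq\ \prod_{u|7}q^{2ms^2[F_u:\Q_7]}=q^{2ms^2d}.$$
The result follows from (\ref{ms}) and $C_7\subset B_7(49)$.
\end{proof}

\subsection{The thin part}

From now on $q$ is the power of $7$ with
\begin{equation}\label{q}
N^{1/64}/7<q\le N^{1/64}.
\end{equation}
If $R\le N^{1/16}$ and $R'\le49^2q^8$, then $(RR')^4\le49^8N^{3/4}$. In this range Proposition \ref{pointwise} gives
\begin{equation}\label{pw}
|S|\le N^{C_0dkN^{3/4}},\qquad C_0=1500\cdot49^8 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sparse}]
We may assume $k\le N-1$. For a Borel set $B\subset G_7$, let $\nu(B)$ be the mean value, over $(x,x')\in\Lambda\backslash(G\times G_7)$, of
$$\#\left\{\gamma\in\Lambda:\ k(\gamma)=k,\ \ \|x^{-1}\gamma x\|\le N^{1/16},\ \ x'^{-1}\gamma x'\in B\right\}.$$
The measure $\nu$ is invariant under conjugation, because the mean is invariant under right translation. It is finite on compact sets by Proposition \ref{pointwise}. By Lemma \ref{generic} and the countability of $\Lambda$, it is concentrated on generic elements.

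By (\ref{SA}), $\nu(C_7)$ is the mean value in the theorem for the lattice $\Gamma_0$. As $\Gamma\subset\Gamma_0$, it bounds the mean value for $\Gamma$. Proposition \ref{expansion}, together with (\ref{q}) and (\ref{pw}), gives
$$\nu(C_7)\le q^{-dkN/500}\,N^{C_0dkN^{3/4}}\le N^{-\left(\frac1{32000}-\varepsilon_N\right)dkN},$$
where $\varepsilon_N=C_0N^{-1/4}+\log7/(500\log N)$. This number depends only on $N$ and tends to $0$. Since $2c<1/32000$, the theorem follows.
\end{proof}

\section{Atiyah-Singer classes and invariants of the quotient}\label{quot}

\subsection{The contribution of a fixed component}

Let $\gamma\in\Gamma$ be a non-trivial element of finite order. When dealing with this one element, we take the base point $o$ in $D^\gamma$, so that $\gamma\in K$. Write $\check D=G_c/K$, with $G_c$ the compact dual of $G$. Let $H$ be the identity component of the centralizer of $\gamma$ in $G_c$. Then $\check Z=H\cdot o$ is the component through $o$ of the fixed set of $\gamma$ in $\check D$. We put
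$$v(Z_\gamma)=\vol(Z_\gamma)/\vol(\check Z).$$

\begin{prop}\label{term}
For $\EE$ as in Theorem \ref{bundles},
$$|I(\gamma,\EE)|\le2^{dNk(\gamma)}\,v(Z_\gamma)\,|\chi(\check D,\check\EE)|.$$
\end{prop}

\begin{proof}
{\em Step 1: passage to the compact dual.} We argue as in \cite{H}. Compute (\ref{local}) with the canonical connections on the $\gamma$-eigenbundles of the tangent bundle and of $\EE$. The integrand is a form on $D^\gamma$ invariant under the connected centralizer of $\gamma$, which acts transitively. The same holds on $\check Z$, and the curvature forms of the two sides at $o$ differ by a sign. Hence
$$I(\gamma,\EE)=(-1)^{\dim Z_\gamma}\,v(Z_\gamma)\,\check I,$$
where $\check I$ is the integral (\ref{local}) for $\check Z$, $\check\EE$ and $\gamma$.

{\em Step 2: localization.} Choose a maximal torus $T\subset K$ containing $\gamma$, and write $\gamma=\exp\xi_0$ with $\xi_0\in\mathfrak t$. Let $W$, $W_K$, $W_H$ be the Weyl groups of $G_c$, $K$, $H$. Choose positive roots $\Phi^+$ containing the weights of the holomorphic tangent space at $o$, and let $\varrho$ be half their sum. Let $\lambda$ be the highest weight of the fiber $\check\EE_o$. Put
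$$\Psi=\{\alpha\in\Phi^+:\ e^\alpha(\gamma)\neq1\},\qquad P=\prod_{\alpha\in\Psi}(e^{\alpha/2}-e^{-\alpha/2}),\qquad P_H=\prod_{\alpha\in\Phi^+\setminus\Psi}(e^{\alpha/2}-e^{-\alpha/2}).$$
We regard exponentials as functions on $\mathfrak t$. The Weyl denominators of $H$ and $G_c$ are $P_H$ and $PP_H$.

By the Weyl character formula for $K$, the Atiyah-Bott fixed point term of $\check\EE$ at $o$ is $(PP_H)^{-1}\sum_{w\in W_K}\sgn(w)e^{w(\lambda+\varrho)}$. The $T$-fixed points of $\check Z$ form the orbit $W_H\cdot o$, so the sum of their terms is
$$\Theta=\frac1{PP_H}\sum_{w\in W_HW_K}\sgn(w)\,e^{w(\lambda+\varrho)}.$$
Replace the curvature forms in $\check I$ by their $T$-equivariant extensions, evaluated at a small $\xi\in\mathfrak t$. The resulting integral is analytic in $\xi$. For generic $\xi$ it equals $\Theta(\xi_0+\xi)$, by the localization formula \cite{AB}. Therefore $\check I=\lim_{\xi\to0}\Theta(\xi_0+\xi)$.

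{\em Step 3: comparison of dimensions.} Since $\chi(\check D,\check\EE)\neq0$, Bott's theorem shows that $\lambda+\varrho$ is regular. It also gives $|\chi(\check D,\check\EE)|=\dim U$, where $U$ is the irreducible $G_c$-module with infinitesimal character $\lambda+\varrho$. For each coset $\kappa\in W_H\backslash W$,
$$P_H^{-1}\sum_{w\in\kappa}\sgn(w)\,e^{w(\lambda+\varrho)}=\pm\,ch\,U_\kappa$$
for an irreducible unitary representation $U_\kappa$ of the Lie algebra of $H$. By regularity, the $U_\kappa$ are pairwise non-isomorphic.

We now use the identity of \cite{GKRS}. We have $P=ch\,\Sigma^+-ch\,\Sigma^-$, where $\Sigma^+\oplus\Sigma^-$ is the spin module of ${\rm Lie}(G_c)/{\rm Lie}(H)$, of dimension $2^{|\Psi|}$. The Weyl character formula for $U$ then reads
$$ch\,U\cdot(ch\,\Sigma^+-ch\,\Sigma^-)=\sum_\kappa\pm\,ch\,U_\kappa .$$
So every $U_\kappa$ occurs in $U\otimes(\Sigma^+\oplus\Sigma^-)$, and $\sum_\kappa\dim U_\kappa\le2^{|\Psi|}\dim U$. The set $W_HW_K$ is a union of cosets $\kappa$, and $|ch\,U_\kappa|\le\dim U_\kappa$ on $\mathfrak t$. Hence
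\begin{equation}\label{gkrs}
|\check I|\le\dim U\cdot\prod_{\alpha\in\Psi}\frac2{|1-e^\alpha(\gamma)|}.
\end{equation}

{\em Step 4: the denominators.} Let $\zeta_1,\dots,\zeta_l$ be the eigenvalues different from $1$ of $\Ad\gamma$ on the $\Q$-vector space $\g$, with multiplicities. They are roots of unity, and $\prod_j(1-\zeta_j)$ is a non-zero rational integer. If $a$ is a lift of $\gamma$, the map $b\mapsto ab-ba$ on $N\times N$ matrices has rank at most $2Nk(\gamma)$. Thus $l\le2dNk(\gamma)$.

The numbers $e^{\pm\alpha}(\gamma)$, $\alpha\in\Psi$, form a subfamily of the $\zeta_j$. Since $2/|1-\zeta_j|\geq1$ for every $j$, the square of the product in (\ref{gkrs}) is at most
$$\prod_{j=1}^l\frac2{|1-\zeta_j|}\le2^l\le2^{2dNk(\gamma)}.$$
Together with Step 1, this proves the proposition.
\end{proof}

\subsection{Volumes}

The next lemma compares normalized volumes with volumes of tubes, with no constant depending on the dimension.

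\begin{lemma}\label{tube}
For $\gamma$ as above,
$$\vol\big(\Gamma'_\gamma\backslash\{x\in D:\ \|\gamma\|_x\le e^{2\pi}\}\big)\ \geq\ v(Z_\gamma)\vol(\check D).$$
Moreover, $\vol\{gK\in D:\ \|g\|\le e^\pi\}\geq\vol(\check D)$.
\end{lemma}

\begin{proof}
Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of ${\rm Lie}(G)$. We identify $\mathfrak p$ with the tangent spaces of both $D$ and $\check D$ at $o$. Let $\mathcal B$ be the set of vectors $\xi\in\mathfrak p$ normal to $D^\gamma$ for which the operator norm $\|\ad\xi\|$ is at most $\pi$. By homogeneity, $\mathcal B$ defines ball bundles in the normal bundles of $D^\gamma$ and of $\check Z$.

Every point of $\check D$ is joined to $\check Z$ by a shortest geodesic. This geodesic is normal to $\check Z$, and contains no point conjugate to its origin in its interior. Along a geodesic with initial vector $\xi$, the curvature operator is $(\ad\xi)^2|_{\mathfrak p}$, so the first conjugate point occurs at time $\pi/\|\ad\xi\|$. The initial vectors of the shortest geodesics, parametrized by $[0,1]$, therefore lie in the ball bundle. Now $\check Z$ is totally geodesic and $\check D$ has non-negative curvature. By \cite{HK}, the Jacobian of the normal exponential map is at most $1$ at these vectors. Thus
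$$\vol(\check D)\le\vol(\check Z)\vol(\mathcal B).$$

The space $D$ is simply connected and has non-positive curvature. So the normal exponential map of $D^\gamma$ is a diffeomorphism with Jacobian at least $1$. The image of the ball bundle, modulo $\Gamma'_\gamma$, has volume at least
$$\vol(Z_\gamma)\vol(\mathcal B)\geq v(Z_\gamma)\vol(\check D).$$
For $\xi\in\mathcal B$ we have $\|\exp(\pm\xi)\|\le e^\pi$, hence $\|\exp(-\xi)\gamma\exp\xi\|\le e^{2\pi}$. By homogeneity, $\|\gamma\|_x\le e^{2\pi}$ on the whole image. This proves the first inequality. The second follows from the same argument, with $D^\gamma$ and $\check Z$ replaced by the point $o$.
\end{proof}

\begin{prop}\label{volume}
If $N$ is larger than an absolute constant, then $v(X)\geq N^{cdN^2}$.
\end{prop}

\begin{proof}
Normalize the Haar measure of $G$ so that its image on $D$ is $\vol/\vol(\check D)$, and that of $G_7$ so that $C_7$ has measure $1$. By (\ref{SA}), the covolume of $\Lambda$ is $v(\Gamma_0\backslash D)\le v(X)$.

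Apply the construction of Section \ref{expand} with $k=N-1$, and put
$$B=\{g\in G:\ \|g\|\le e^\pi\}\times B_7(49q^4).$$
By Lemma \ref{generic}, Proposition \ref{expansion} applies to the Haar measure of $G_7$. With Lemma \ref{tube}, it shows that $B$ has measure at least $q^{dN(N-1)/500}$.

Each fiber of the map $B\to\Lambda\backslash(G\times G_7)$ has at most $|\Lambda\cap BB^{-1}|$ points. If $e^{2\pi}\le N^{1/16}$, this number is at most $N^{C_0dN^{7/4}}$ by (\ref{pw}). Hence
$$v(X)\geq q^{dN(N-1)/500}\,N^{-C_0dN^{7/4}},$$
and the result follows from (\ref{q}).
\end{proof}

\subsection{Proportionality}

\begin{proof}[Proof of Theorem \ref{bundles}]
Take $N_0$ so large that Theorem \ref{sparse} holds and $e^{2\pi}\le N_0^{1/16}$. Sum the first inequality of Lemma \ref{tube} over the $\Gamma'$-conjugacy classes of elements of finite order and rank $k$. Unfolding the sum gives
$$\vol(\check D)\sum_{[\gamma],\ k(\gamma)=k}v(Z_\gamma)\le\int_M\#\left\{\gamma\in\Gamma:\ k(\gamma)=k,\ \|\gamma\|_x\le e^{2\pi}\right\}dx .$$
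By Theorem \ref{sparse}, the right-hand side is at most $N^{-2cdkN}\,|\Pi|\vol(X)$. Proposition \ref{term} now bounds the absolute value of the right-hand side of (\ref{defect}) by
$$v(X)\,|\chi(\check D,\check\EE)|\ \sum_{k\geq1}\big(2N^{-2c}\big)^{dkN}.$$
If $N^c\geq4$, the last sum is at most $N^{-cdN}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Kostant's theorem \cite{Ko}, the bundle $\Omega^p_{\check D}$ is a direct sum of $b_{2p}(\check D)$ irreducible homogeneous bundles, each with Euler characteristic $(-1)^p$. Apply Theorem \ref{bundles} to each summand and add the results.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forms}]
Quotient singularities are rational, so $\chi^0(X)=\sum_q(-1)^qh^0(\widetilde X,\Omega^q)$. Combine the case $p=0$ of (\ref{maineq}) with Proposition \ref{volume}.
\end{proof}

\subsection{Twisted coefficients}

\begin{proof}[Proof of Corollary \ref{mult}]
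The representation $U$ defines a complex variation of Hodge structure on $M$. Taking $\Pi$-invariants in the Hodge decomposition of its cohomology \cite{Z}, we get
\begin{equation}\label{BGG}
H^i(\Gamma,U)\cong\bigoplus_wH^{i-\ell(w)}\big(X,(\EE_w)_X\big).
\end{equation}
Here $w$ runs over the $e(\check D)$ representatives of minimal length for $W_K\backslash W$. The bundles $\EE_w$ are irreducible, and $\chi(\check D,\check\EE_w)=(-1)^{\ell(w)}\dim U$ by \cite{Ko}. The first assertion follows by applying Theorem \ref{bundles} to each $\EE_w$.

Suppose that the highest weight of $U$ is regular. By \cite{VZ}, the irreducible unitary representations with non-zero relative Lie algebra cohomology with coefficients in $U$ are exactly the $e(\check D)$ discrete series with the infinitesimal character of $U^*$. Each has one-dimensional cohomology, in degree $n$, and they contribute to different summands of (\ref{BGG}). By Matsushima's formula \cite[Ch.~VII]{BW}, their multiplicities in $L^2(\Gamma\backslash G)$ are the numbers $|\chi(X,(\EE_w)_X)|$. So the second assertion also follows from Theorem \ref{bundles}.
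\end{proof}

\section{Appendix A: Interpolation on algebraic integers}

We prove Lemma \ref{interp}. It is important for Section \ref{count} that the degree of $f$ is linear in both $d'$ and $\rho$. We use Banaszczyk's transference theorem \cite[Thm.~2.2]{Ba}: if all non-zero vectors of a lattice in a Euclidean space of dimension $d'$ have length at least $1$, then the dual lattice has covering radius at most $d'/2$.

\begin{proof}[Proof of Lemma \ref{interp}]
Give $E\otimes_\Q\R$ the Euclidean norm
$$|z|^2=\frac1{d'}\sum_\sigma|\sigma(z)|^2,$$
where $\sigma$ runs over the complex embeddings of $E$. The norm of an element of $E$ is at most its house. By the inequality of the arithmetic and geometric means, every non-zero element of $\OO_E$ has norm at least $1$. Packing balls of radius $1/2$, we see that the set $Y=\{z\in\OO_E:\ |z|\le\rho\}$ has at most $(2\rho+1)^{d'}$ elements. This proves the first assertion.

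Let $\Omega$ be the Voronoi cell of the lattice dual to $\OO_E$. It lies in the ball of radius $d'/2$. For $z\in\OO_E$, the mean value of $e^{2\pi i\langle\xi,z\rangle}$ over $\xi\in\Omega$ is $1$ if $z=0$, and $0$ otherwise. Put $\delta=\lceil40d'\rho\rceil$ and
$$Q(z)=\frac1{\vol(\Omega)}\int_\Omega\ \sum_{j<\delta}\frac{(2\pi i\langle\xi,z\rangle)^j}{j!}\,d\xi .$$
If $|z|\le2\rho$, then $Q(z)$ differs from the above mean value by at most
$$\frac{(2\pi d'\rho)^\delta}{\delta!}\le\Big(\frac{2\pi e\,d'\rho}{\delta}\Big)^\delta\le2^{-\delta}.$$
So each entry of the matrix $\big(Q(z-z')\big)_{z,z'\in Y}$ is within $2^{-\delta}$ of the corresponding entry of the identity matrix. Since $|Y|\le(2\rho+1)^{d'}<2^\delta$, this matrix is invertible. Hence a linear combination $f$ of the polynomials $z\mapsto Q(z-z')$, $z'\in Y$, equals $1$ at $0$ and vanishes on $Y\setminus\{0\}$.
\end{proof}

\begin{thebibliography}{99}

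\bibitem{7} M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet, {\it On the growth of $L^2$-invariants for sequences of lattices in Lie groups}, Ann. of Math. 185 (2017).

\bibitem{AB} M. F. Atiyah, R. Bott, {\it The moment map and equivariant cohomology}, Topology 23 (1984).

\bibitem{AS} M. F. Atiyah, I. M. Singer, {\it The index of elliptic operators III}, Ann. of Math. 87 (1968).

\bibitem{Ba} W. Banaszczyk, {\it New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993).

\bibitem{Bn} E. Bannai, {\it Positive definite unimodular lattices with trivial automorphism groups}, Mem. Amer. Math. Soc. 85 (1990).

\bibitem{BP} A. Borel, G. Prasad, {\it Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES 69 (1989).

\bibitem{BW} A. Borel, N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

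\bibitem{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, {\it Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem{CMSS} S. E. Cappell, L. Maxim, J. Sch\"urmann, J. L. Shaneson, {\it Equivariant characteristic classes of singular complex algebraic varieties}, Comm. Pure Appl. Math. 65 (2012); arXiv:1004.1844.

\bibitem{DW} D. DeGeorge, N. Wallach, {\it Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}, Ann. of Math. 107 (1978).

\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel, {\it Spherical codes and designs}, Geom. Dedicata 6 (1977).

\bibitem{F} M. Fr\c aczyk, {\it Strong limit multiplicity for arithmetic hyperbolic surfaces and $3$-manifolds}, Invent. Math. 224 (2021).

\bibitem{FHR} M. Fr\c aczyk, S. Hurtado, J. Raimbault, {\it Topological complexity of arithmetic locally symmetric spaces}, arXiv:2202.13940.

\bibitem{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, {\it Hirzebruch-Mumford proportionality and locally symmetric varieties of orthogonal type}, Doc. Math. 13 (2008).

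\bibitem{GKRS} B. Gross, B. Kostant, P. Ramond, S. Sternberg, {\it The Weyl character formula, the half-spin representations, and equal rank subgroups}, Proc. Natl. Acad. Sci. USA 95 (1998).

\bibitem{HK} E. Heintze, H. Karcher, {\it A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{H} F. Hirzebruch, {\it Automorphe Formen und der Satz von Riemann-Roch}, Symposium Internacional de Topolog\'\i a Algebraica, Mexico City, 1958.

\bibitem{HMY} S. Horinaga, Y. Maeda, T. Yamauchi, {\it The Kodaira dimension of even-dimensional ball quotients}, arXiv:2507.22203.

\bibitem{HP} R. Hotta, R. Parthasarathy, {\it A geometric meaning of the multiplicity of integrable discrete classes in $L^2(\Gamma\backslash G)$}, Osaka J. Math. 10 (1973).

\bibitem{Ko} B. Kostant, {\it Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961).

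\bibitem{L} R. P. Langlands, {\it The dimension of spaces of automorphic forms}, Amer. J. Math. 85 (1963).

\bibitem{Ma} S. Ma, {\it On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018).

\bibitem{Mae} Y. Maeda, {\it Reflective obstructions of unitary modular varieties}, arXiv:2204.01128.

\bibitem{MO} Y. Maeda, K. Ohara, {\it Finiteness of free algebras of modular forms on unitary groups}, arXiv:2505.13698.

\bibitem{MP} A. Moy, G. Prasad, {\it Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem{PR} V. Platonov, A. Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{P} G. Prasad, {\it Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES 69 (1989).

\bibitem{RS} O. Regev, N. Stephens-Davidowitz, {\it A simple proof of a reverse Minkowski theorem for integral lattices}, preprint, 2023.

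\bibitem{Sc} W. Scharlau, {\it Quadratic and Hermitian forms}, Springer, 1985.

\bibitem{T} J. Tits, {\it Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

\bibitem{VZ} D. Vogan, G. Zuckerman, {\it Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).

\bibitem{Z} S. Zucker, {\it Locally homogeneous variations of Hodge structure}, Enseign. Math. 27 (1981).

\end{thebibliography}

\end{document}
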